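\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[a4paper,total={450pt,675pt}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Schr\"odinger kernel on non-compact symmetric spaces]
{A short proof of the Schr\"odinger kernel estimates on non-compact symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the pointwise estimates of Anker, Meda, Pierfelice, Vallarino and Zhang for the Schr\"odinger kernel on non-compact Riemannian symmetric spaces of arbitrary rank. In small time we transfer the equation to the tangent space, where it becomes a Euclidean equation with a bounded smooth potential, and we superpose wave packets. Neither a decomposition of the Weyl chamber nor the wave equation nor a parametrix is needed. The argument also yields the leading term of the kernel as $t\to0$, uniformly on the whole space, and hence the optimal spatial weight in small time.
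\end{abstract}

\keywords{non-compact symmetric space, Schr\"odinger kernel, wave packet, dispersive property, Strichartz inequality}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Dispersion and the Strichartz inequality}
On $\mathbb{R}^d$, the free Schr\"odinger equation $i\partial_tu+\Delta u=0$ is solved by convolution with
\begin{equation}\label{free}
(4\pi it)^{-\frac d2}\,e^{i\frac{|x|^2}{4t}}.
\end{equation}
One reads off from this formula that the propagator maps $L^1$ to $L^\infty$ with norm $\mathrm{O}(|t|^{-d/2})$. The Strichartz inequality then follows from an abstract argument, see \cite{KeTa98}. On a curved manifold there is seldom such a formula, and most of the work goes into estimating the kernel.

For real hyperbolic spaces this was done in \cite{Ban07,AnPi09,IoSt09}. Damek--Ricci spaces, which cover the other non-compact symmetric spaces of rank one, were treated in \cite{APV11}. Higher rank is harder, because the Plancherel density does not gain decay under differentiation. The problem was solved in all ranks by Anker, Meda, Pierfelice, Vallarino and Zhang \cite{AMPVZ}, whose proof is the only one known to us in this generality. The purpose of this paper is to give a simpler one.

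\subsection{Statements of main results}
Let $\mathbb{X}=G/K$ be a Riemannian symmetric space of non-compact type, with rank $\ell$, dimension $d$ and dimension at infinity $D$. Let $\Delta$ be its Laplace--Beltrami operator and $s_t$ the bi-$K$-invariant kernel defined by $e^{it\Delta}f=f*s_t$. The remaining notation is recalled in Section~\ref{S2}. We prove the main theorem of \cite{AMPVZ}, which reads as follows.

\begin{theorem}[Pointwise kernel estimates]\label{main}
There are positive constants $C$ and $N$ such that, for every $t\ne0$ and every $x\in\mathbb{X}$,
\begin{equation}\label{kernel}
|s_t(x)|\,\le\,C\,(1+|x^+|)^N\,e^{-\langle\rho,x^+\rangle}
\begin{cases}
|t|^{-\frac d2}&\text{if }\,0<|t|<1,\\[3pt]
|t|^{-\frac D2}&\text{if }\,|t|\ge1.
\end{cases}
\end{equation}
\end{theorem}

In small time the proof gives more. Denote by $J$ the Jacobian of the exponential map.

\begin{theorem}[Uniform small time asymptotics]\label{asymp}
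Uniformly in $x\in\mathbb{X}$ and $0<|t|\le1$,
\[
s_t(x)\,=\,(4\pi it)^{-\frac d2}\,J(x^+)^{-\frac12}\,
\Big\{e^{i\frac{|x^+|^2}{4t}}+\mathrm{O}(|t|)\Big\}.
\]
\end{theorem}

\begin{remark}
By \eqref{Jsize} below, the small time estimate in \eqref{kernel} therefore holds with $N=\frac{d-\ell}2$ and with no smaller exponent. The exponent obtained in \cite{AMPVZ} in this range is $\frac32d+4$.
\end{remark}

As in \cite{AnPi09,AMPVZ}, the kernel estimates have the following two consequences.

\begin{corollary}[Dispersive properties]\label{disp}
For $2<q,\tilde q\le\infty$,
\[
\|e^{it\Delta}\|_{L^{\tilde q'}(\mathbb{X})\to L^q(\mathbb{X})}\,\le\,C
\begin{cases}
|t|^{-\max(\frac12-\frac1q,\,\frac12-\frac1{\tilde q})\,d}&\text{if }\,0<|t|<1,\\[3pt]
|t|^{-\frac D2}&\text{if }\,|t|\ge1.
\end{cases}
\]
\end{corollary}

The value $2$ has to be excluded here, since $e^{it\Delta}$ is unitary on $L^2(\mathbb{X})$. Call a pair $(p,q)$ \emph{admissible} if $(p,q)=(\infty,2)$, or if $2\le p<\infty$, $2<q<\infty$ and $\frac2p+\frac dq\ge\frac d2$.

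\begin{corollary}[Strichartz inequality]\label{stri}
Let $(p,q)$ and $(\tilde p,\tilde q)$ be admissible. The solution of $i\partial_tu+\Delta u=F$, $u(0)=f$, on an interval $I\ni0$ satisfies
\[
\|u\|_{L^p(I;L^q(\mathbb{X}))}\,\le\,C\,\big(\|f\|_{L^2(\mathbb{X})}+\|F\|_{L^{\tilde p'}(I;L^{\tilde q'}(\mathbb{X}))}\big),
\]
with $C$ independent of $I$.
\end{corollary}

\subsection{Method and earlier work}
The difficult part of Theorem~\ref{main} is small time. In \cite{AMPVZ}, the region $|x^+|\le\sqrt{|t|}$ is treated with the barycentric decomposition of \cite{AnZh}. In the complementary region, $e^{it\Delta}$ is subordinated to the wave propagator, and the resulting integral is split again. One part needs the barycentric decomposition once more. The other needs the global Hadamard parametrix of \cite{AnZh} with its remainder estimate, followed by separate computations for odd and even $d$.

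We replace all of this by two lemmas, which treat every $x$ at once. First, on $K$-invariant functions, $\Delta$ is conjugate to a Euclidean operator $\Delta_{\mathfrak p}-V$ on the $d$-dimensional tangent space $\mathfrak p$, and $V$ is bounded with all its derivatives. Secondly, for such a potential, a wave packet of frequency $\xi$ starting at the origin is concentrated near $2\xi$ at time $1$. The integral of these packets over $\xi$ thus converges absolutely, and the factor $|t|^{-d/2}$ comes from scaling.

Both steps have precedents. The conjugation formula is classical \cite[Ch.~II, \S3]{Hel00}. It is used for the radial Schr\"odinger equation on hyperbolic spaces and rotationally symmetric manifolds in \cite{Pie06,BaDu07}, and heat kernels are compared in a similar way in \cite{Mah14}. Together with bounds on the potential, it is also the starting point of the parametrix in \cite[Appendix~B]{AnZh}. Here we bound the potential by a resolvent argument, in which the walls of the Weyl chamber play no special role. The Euclidean estimate goes back to Fujiwara \cite{Fuj79,Fuj80}, who treats more general potentials. Wave packets are a familiar tool for such estimates, see for instance \cite{KoTa05,CNR,Tak24}. Our contribution is to notice that these two steps suffice, and to give short complete proofs of both. In large time we use the same idea as \cite{AMPVZ}, namely integration by parts, but a rescaling removes the cut-off functions. No result of \cite{AMPVZ} or \cite{AnZh} is used.

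\subsection{Layout}
Section~\ref{S2} lists the textbook facts that we need. Theorems~\ref{main} and~\ref{asymp} are proved in Section~\ref{S3}, first in large time and then in small time. The two corollaries are derived in Section~\ref{S4}.

\section{Preliminaries}\label{S2}

The facts quoted in this section can be found in \cite[Ch.~I, \S5; Ch.~II, \S3; Ch.~IV]{Hel00} and \cite[Ch.~4]{GaVa88}. We write $A\lesssim B$ if $A\le CB$ for some constant $C$, and $A\asymp B$ if $A\lesssim B\lesssim A$. The letters $\mu,\nu$ denote multi-indices.

\subsection{Non-compact symmetric spaces}
The group $G$ is connected, non-compact and semisimple with finite center, and $K$ is a maximal compact subgroup. Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition, $\theta$ the Cartan involution and $B$ the Killing form. The inner product $\langle X,Y\rangle=-B(X,\theta Y)$ on $\mathfrak g$ defines the metric of $\mathbb{X}$, and $\ad X$ is symmetric with respect to it for every $X\in\mathfrak p$. Functions on $\mathbb{X}$ are regarded as right-$K$-invariant functions on $G$, and the Haar measure is normalized to induce the Riemannian measure.

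Choose a maximal abelian subspace $\mathfrak a\subset\mathfrak p$ and a Weyl chamber $\mathfrak a^+$. Let $\Sigma^+\subset\mathfrak a$ be the set of positive roots, $m_\alpha$ their multiplicities, and $\Sigma_r^+$ the subset of reduced (that is, indivisible) roots. Then
\[
\ell=\dim\mathfrak a,\qquad d=\ell+\sum_{\alpha\in\Sigma^+}m_\alpha,\qquad D=\ell+2|\Sigma_r^+|,\qquad\rho=\frac12\sum_{\alpha\in\Sigma^+}m_\alpha\alpha.
\]
Each $x\in G$ lies in $K(\exp x^+)K$ for a unique $x^+\in\overline{\mathfrak a^+}$, and $|x|=|x^+|$ is the distance from $xK$ to the origin. Likewise $\mathfrak p=\Ad(K)\,\overline{\mathfrak a^+}$.

The map $X\mapsto(\exp X)K$ is a $K$-equivariant diffeomorphism from $\mathfrak p$ onto $\mathbb{X}$. Its Jacobian $J$ is smooth and $K$-invariant, and for $H\in\overline{\mathfrak a^+}$,
\begin{equation}\label{Jsize}
J(H)\,=\prod_{\alpha\in\Sigma^+}\Big(\frac{\sinh\langle\alpha,H\rangle}{\langle\alpha,H\rangle}\Big)^{m_\alpha}
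\asymp\,e^{2\langle\rho,H\rangle}\prod_{\alpha\in\Sigma^+}(1+\langle\alpha,H\rangle)^{-m_\alpha}.
\end{equation}
In particular $J\ge1=J(0)$. On $K$-invariant functions, $\Delta$ and the Euclidean Laplacian $\Delta_{\mathfrak p}$ act through their radial parts on $\mathfrak a^+$, which are respectively
\begin{equation}\label{radial}
\Delta_{\mathfrak a}+\sum_{\alpha\in\Sigma^+}m_\alpha\coth\langle\alpha,H\rangle\,\partial_\alpha
\qquad\text{and}\qquad
\Delta_{\mathfrak a}+\sum_{\alpha\in\Sigma^+}\frac{m_\alpha}{\langle\alpha,H\rangle}\,\partial_\alpha .
\end{equation}
At a point of $\mathfrak a^+$, the normal space to the $K$-orbit in $\mathfrak p$ is $\mathfrak a$. The gradient of a $K$-invariant function at such a point therefore lies in $\mathfrak a$.

\subsection{Spherical Fourier analysis}
For $\lambda\in\mathfrak a$, the spherical function is
\[
\varphi_\lambda(x)=\int_Kdk\,e^{\langle i\lambda+\rho,A(kx)\rangle},
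\]
where $A$ is the Iwasawa projection onto $\mathfrak a$. The inequality $|A(kx)|\le|x|$ and Harish-Chandra's bounds for $\varphi_0$ give
\begin{equation}\label{phi}
|\partial_\lambda^\mu\varphi_\lambda(x)|\le|x|^{|\mu|}\varphi_0(x),\qquad
\varphi_0(x)\le1,\qquad
\varphi_0(x)\lesssim(1+|x|)^{\frac{D-\ell}2}e^{-\langle\rho,x^+\rangle}.
\end{equation}
If $f\in C_c^\infty(\mathbb{X})$ is $K$-invariant, then $\mathcal Hf(\lambda)=\int_Gdx\,f(x)\,\varphi_{-\lambda}(x)$ is a Schwartz function on $\mathfrak a$. By the inversion formula, with a constant $C_0>0$,
\begin{equation}\label{inversion}
e^{it\Delta}f(x)\,=\,C_0\int_{\mathfrak a}d\lambda\,|\mathbf c(\lambda)|^{-2}\,e^{-it(|\lambda|^2+|\rho|^2)}\,\mathcal Hf(\lambda)\,\varphi_\lambda(x).
\end{equation}
The Gindikin--Karpelevi\v c formula states that $\mathbf c(\lambda)$ is a constant multiple of the product $\prod_{\alpha\in\Sigma_r^+}\mathbf c_\alpha(\langle\alpha,\lambda\rangle/|\alpha|^2)$, where
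\[
\frac1{iv\,\mathbf c_\alpha(v)}\,=\,
\frac{2^{iv}\,\Gamma(\frac{iv}2+\frac{m_\alpha}4+\frac12)\,\Gamma(\frac{iv}2+\frac{m_\alpha}4+\frac{m_{2\alpha}}2)}{\Gamma(1+iv)}.
\]
In the strip $|\operatorname{Im}v|\le\frac14$ the right-hand side is holomorphic, and it is polynomially bounded by Stirling's formula. By Cauchy's inequalities, all its derivatives on $\mathbb{R}$ obey bounds of the same degree. Consequently
\begin{equation}\label{density}
|\mathbf c(\lambda)|^{-2}=P(\lambda)\,b(\lambda),\qquad|\partial^\mu b(\lambda)|\le C_\mu(1+|\lambda|)^m,
\end{equation}
where $P(\lambda)=\prod_{\alpha\in\Sigma_r^+}\langle\alpha,\lambda\rangle^2$ is homogeneous of degree $D-\ell$, and $m\ge0$ does not depend on $\mu$.

\section{Pointwise estimates of the Schr\"odinger kernel}\label{S3}

Since $s_{-t}=\overline{s_t}$, we assume that $t>0$. For $0<\varepsilon\le1$, fix a $K$-invariant function $f_\varepsilon\in C_c^\infty(\mathbb{X})$ which is nonnegative, has integral $1$ and is supported in $\{|x|\le\varepsilon\}$. Then $e^{it\Delta}f_\varepsilon=f_\varepsilon*s_t$ tends to $s_t$ in the sense of distributions as $\varepsilon\to0$.

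\subsection{Large time kernel estimate}
Fix an integer $M>D+m$.

\begin{theorem}\label{large}
For every $t>0$, the kernel $s_t$ is a continuous function and $e^{it\Delta}f_\varepsilon\to s_t$ pointwise. Moreover,
\[
|s_t(x)|\,\lesssim\,t^{-\frac D2}\,(1+|x|)^M\,\varphi_0(x)\qquad\forall\,t\ge1,\ \forall\,x\in\mathbb{X}.
\]
\end{theorem}

\begin{proof}
Let $t\ge t_0>0$; the constants below may depend on $t_0$. The substitution $\lambda=\eta/\sqrt t$ in \eqref{inversion} gives
\begin{equation}\label{scaled}
e^{it\Delta}f_\varepsilon(x)=C_0\,e^{-it|\rho|^2}\,t^{-\frac D2}\int_{\mathfrak a}d\eta\,e^{-i|\eta|^2}a_\varepsilon(\eta),
\end{equation}
where $a_\varepsilon(\eta)=P(\eta)\,b(\eta/\sqrt t)\,\mathcal Hf_\varepsilon(\eta/\sqrt t)\,\varphi_{\eta/\sqrt t}(x)$ is a Schwartz function. By \eqref{phi} we have $|\partial^\mu\mathcal Hf_\varepsilon|\le\varepsilon^{|\mu|}$. Hence \eqref{phi} and \eqref{density} imply, uniformly in $\varepsilon$ and $t$, that
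\[
|\partial^\mu a_\varepsilon(\eta)|\lesssim(1+|x|)^M\varphi_0(x)\,(1+|\eta|)^{D-\ell+m}\qquad\text{for }|\mu|\le M.
\]
The operator $(1+2|\eta|^2)^{-1}(1+i\langle\eta,\nabla\rangle)$ fixes $e^{-i|\eta|^2}$. If $L$ denotes its transpose, we may thus replace $a_\varepsilon$ by $L^Ma_\varepsilon$ in \eqref{scaled}. The coefficients of $L$ and all their derivatives are $\mathrm{O}((1+|\eta|)^{-1})$, so that
\[
|L^Ma_\varepsilon(\eta)|\lesssim(1+|x|)^M\varphi_0(x)\,(1+|\eta|)^{D-\ell+m-M}.
\]
This bound is integrable over $\mathfrak a$. As $\varepsilon\to0$, the function $\mathcal Hf_\varepsilon$ tends to $1$ and its derivatives tend to $0$. By dominated convergence, $e^{it\Delta}f_\varepsilon$ converges pointwise and locally boundedly to a continuous function, which must be $s_t$. Taking $t_0=1$ gives the estimate.
\end{proof}

\subsection{Small time kernel estimate}
We first move the problem to $\mathfrak p$. Set
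\[
\mathcal Uf(X)=J(X)^{\frac12}f(\exp X)
\qquad\text{and}\qquad
V=J^{-\frac12}\Delta_{\mathfrak p}J^{\frac12}=\tfrac12\,\Delta_{\mathfrak p}\log J+\tfrac14\,|\nabla\log J|^2.
\]
The map $\mathcal U$ is unitary from $L^2(\mathbb{X})$ onto $L^2(\mathfrak p)$. The function $V$ is real, smooth and $K$-invariant.

\begin{lemma}\label{transfer}
The potential $V$ and all its derivatives are bounded on $\mathfrak p$. For every $K$-invariant $f\in L^2(\mathbb{X})$,
\begin{equation}\label{intertwine}
\mathcal U\,e^{it\Delta}f\,=\,e^{it(\Delta_{\mathfrak p}-V)}\,\mathcal Uf.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Bounds on $V$.} It is enough to bound the derivatives of $\log J$ of each order $j\ge1$. For $H\in\mathfrak a^+$,
\begin{equation}\label{gradient}
\nabla\log J(H)=\sum_{\alpha\in\Sigma^+}m_\alpha\Big(\coth\langle\alpha,H\rangle-\frac1{\langle\alpha,H\rangle}\Big)\alpha.
\end{equation}
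This is bounded, which settles the case $j=1$ by $K$-invariance and continuity.

For $j\ge2$, consider the functions
\[
\psi_n(X)=\log\det\Big(I+\frac{i}{\pi n}\ad X\Big),\qquad X\in\mathfrak p,\ n\ge1,
\]
the determinant being taken on $\mathfrak g_{\mathbb C}$. If $X=\Ad(k)H$, the eigenvalues of $\ad X$ are the numbers $\pm\langle\alpha,H\rangle$, each repeated $m_\alpha$ times, and zeros. The determinant thus equals $\prod_{\alpha\in\Sigma^+}\big(1+\frac{\langle\alpha,H\rangle^2}{\pi^2n^2}\big)^{m_\alpha}\ge1$. Euler's product $\frac{\sinh r}r=\prod_{n\ge1}(1+\frac{r^2}{\pi^2n^2})$ now shows that
\[
\log J=\sum_{n\ge1}\psi_n .
\]
Since $\ad X$ is symmetric, the resolvent $R_n=(\ad X-i\pi n)^{-1}$ has norm at most $\frac1{\pi n}$, whatever $X$ is. For $Y\in\mathfrak p$ we have
\[
\partial_Y\psi_n=\tr(R_n\ad Y)\qquad\text{and}\qquad\partial_YR_n=-R_n(\ad Y)R_n.
\]
A derivative of $\psi_n$ of order $j$ is therefore a finite sum of traces of products containing $j$ resolvents. It is $\mathrm{O}(n^{-j})$ uniformly on $\mathfrak p$, and these bounds are summable for $j\ge2$. As $\psi_n$ and $\nabla\psi_n$ vanish at $0$, they also justify termwise differentiation of the series. The first assertion follows.

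\smallskip
\noindent\textbf{Proof of \eqref{intertwine}.} Let $f\in C_c^\infty(\mathbb{X})$ be $K$-invariant and let $F=f\circ\exp$. Comparing the two operators in \eqref{radial} and using \eqref{gradient}, we get
\[
(\Delta f)\circ\exp\,=\,\Delta_{\mathfrak p}F+\langle\nabla\log J,\nabla F\rangle\,=\,J^{-\frac12}(\Delta_{\mathfrak p}-V)(J^{\frac12}F)
\]
on $\mathfrak a^+$, hence on $\mathfrak p$. In other words, $\mathcal U\Delta f=(\Delta_{\mathfrak p}-V)\,\mathcal Uf$. Both operators are essentially self-adjoint on $C_c^\infty$, because $\mathbb{X}$ is complete and $V$ is bounded. Both commute with averaging over $K$, so the $K$-invariant test functions form a core for their restrictions to the $K$-invariant subspaces of $L^2$. Thus $\mathcal U$ intertwines these two self-adjoint restrictions, and hence their unitary groups.
\end{proof}

The next lemma is purely Euclidean. It uses only that $V$ is real and bounded with all its derivatives on $\mathfrak p\simeq\mathbb{R}^d$.

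\begin{lemma}\label{euclid}
If $0<t\le1$ and $v\in C_c^\infty(\mathfrak p)$ is supported in $\{|X|\le\sqrt t\}$, then
\[
\big\|e^{it(\Delta_{\mathfrak p}-V)}v-e^{it\Delta_{\mathfrak p}}v\big\|_{L^\infty}\,\lesssim\,t^{1-\frac d2}\,\|v\|_{L^1},
\]
with a constant independent of $t$ and $v$.
\end{lemma}

\begin{proof}
\textbf{Scaling.} Put $V_t(X)=t\,V(\sqrt tX)$ and $E=e^{i(\Delta_{\mathfrak p}-V_t)}-e^{i\Delta_{\mathfrak p}}$. The substitution $X\mapsto\sqrt tX$ turns the operator in the statement into $E$, and multiplies the $L^1$ norm of $v$ by $t^{-d/2}$. We must therefore show that
\begin{equation}\label{goal}
\|Ev\|_{L^\infty}\lesssim t\,\|v\|_{L^1}\qquad\text{for $v\in C_c^\infty(\mathfrak p)$ supported in the unit ball.}
\end{equation}

\smallskip
\noindent\textbf{One wave packet.} Let $\mathcal B\subset L^2(\mathfrak p)$ be the Banach space with norm
\[
\|h\|_{\mathcal B}=\sum_{|\mu|+|\nu|\le2d+1}\|X^\mu\partial^\nu h\|_{L^2}.
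\]
It has the following properties.
\begin{itemize}
\item[(a)] $|h(X)|\lesssim(1+|X|)^{-d-1}\|h\|_{\mathcal B}$. This is the Sobolev embedding $H^d\subset L^\infty$, applied to $X^\mu h$ for $|\mu|\le d+1$.
\item[(b)] Multiplication by any translate of $V_t$ has norm $\mathrm{O}(t)$ on $\mathcal B$. This follows from the Leibniz rule, since $\|\partial^\nu V_t\|_{L^\infty}\le t\,\|\partial^\nu V\|_{L^\infty}$.
\item[(c)] The group $e^{i\tau\Delta_{\mathfrak p}}$ is strongly continuous on $\mathcal B$, and uniformly bounded for $0\le\tau\le1$. Indeed, it is a unitary group on $L^2$ which commutes with $\partial_j$ and satisfies $X_je^{i\tau\Delta_{\mathfrak p}}=e^{i\tau\Delta_{\mathfrak p}}(X_j-2i\tau\partial_j)$.
\end{itemize}
Fix $g\in C_c^\infty(\mathfrak p)$ equal to $1$ on the unit ball, and let $g_\xi(X)=e^{i\langle\xi,X\rangle}g(X)$ for $\xi\in\mathfrak p$. We solve
\[
w_\xi(\tau)=e^{i\tau\Delta_{\mathfrak p}}g-i\int_0^\tau d\sigma\,e^{i(\tau-\sigma)\Delta_{\mathfrak p}}\big\{V_t(\,\cdot+2\sigma\xi)\,w_\xi(\sigma)\big\}
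\]
by iteration in $C([0,1];\mathcal B)$. By (b) and (c), the $n$-th term of the resulting series has norm at most $C(Ct)^n/n!$, with $C$ independent of $\xi$ and $t$. Summing over $n\ge1$ gives
\begin{equation}\label{profile}
\|w_\xi(1)-e^{i\Delta_{\mathfrak p}}g\|_{\mathcal B}\lesssim t.
\end{equation}
Since $\mathcal B\subset H^2$, the function $w_\xi$ belongs to $C([0,1];H^2)\cap C^1([0,1];L^2)$, and it solves $(i\partial_\tau+\Delta_{\mathfrak p})w_\xi=V_t(\,\cdot+2\tau\xi)\,w_\xi$. Its Galilean transform
\[
u(\tau,X)=e^{i\langle\xi,X\rangle-i\tau|\xi|^2}\,w_\xi(\tau,X-2\tau\xi)
\]
has the same regularity and solves $(i\partial_\tau+\Delta_{\mathfrak p})u=V_tu$ with $u(0)=g_\xi$. Hence $u(\tau)=e^{i\tau(\Delta_{\mathfrak p}-V_t)}g_\xi$. In the same way, $e^{i\tau\Delta_{\mathfrak p}}g_\xi$ is the Galilean transform of $e^{i\tau\Delta_{\mathfrak p}}g$. Subtracting at $\tau=1$ and using \eqref{profile} and (a), we obtain
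\begin{equation}\label{packet}
|Eg_\xi(X)|\,\lesssim\,t\,(1+|X-2\xi|)^{-d-1}\qquad\forall\,X,\xi\in\mathfrak p.
\end{equation}

\smallskip
\noindent\textbf{Superposition.} Let $v$ be as in \eqref{goal}. By Euclidean Fourier inversion,
\[
v=gv=(2\pi)^{-d}\int_{\mathfrak p}d\xi\,\widehat v(\xi)\,g_\xi,
\]
and the integral converges absolutely in $L^2$. We apply the $L^2$-bounded operator $E$ under the integral sign. Since $|\widehat v|\le\|v\|_{L^1}$, estimate \eqref{packet} yields
\[
|Ev(X)|\,\lesssim\,t\,\|v\|_{L^1}\int_{\mathfrak p}d\xi\,(1+|X-2\xi|)^{-d-1}\,\lesssim\,t\,\|v\|_{L^1}
\]
for almost every $X$. This is \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{asymp}]
Let $0<t\le1$ and $\varepsilon\le\sqrt t$. The function $v_\varepsilon=\mathcal Uf_\varepsilon$ is nonnegative and supported in $\{|X|\le\varepsilon\}$. We have $\int_{\mathfrak p}J^{1/2}v_\varepsilon=1$ and $J\ge1=J(0)$, so $\|v_\varepsilon\|_{L^1}$ is at most $1$ and tends to $1$. By Lemmas~\ref{transfer} and~\ref{euclid},
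\[
\big|J(X)^{\frac12}\,(e^{it\Delta}f_\varepsilon)(\exp X)-e^{it\Delta_{\mathfrak p}}v_\varepsilon(X)\big|\,\lesssim\,t^{1-\frac d2}.
\]
This holds for every $X\in\mathfrak p$, both terms being continuous. Now let $\varepsilon\to0$. The first term tends to $J(X)^{1/2}s_t(\exp X)$ by Theorem~\ref{large}. The second is the convolution of $v_\varepsilon$ with the continuous kernel \eqref{free}, so it tends to $(4\pi it)^{-d/2}e^{i|X|^2/4t}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $|t|\ge1$, Theorem~\ref{large} and \eqref{phi} give \eqref{kernel} with $N=M+\frac{D-\ell}2$. For $0<|t|<1$, Theorem~\ref{asymp} and \eqref{Jsize} give it with $N=\frac{d-\ell}2$. The larger of these two exponents works for all $t\ne0$.
\end{proof}

\section{Dispersive estimates and Strichartz inequalities}\label{S4}

The arguments in this section are standard, compare \cite{AnPi09,APV11,AMPVZ}. They rely on two published results. The first is Herz's inequality \cite{Her70}: for bi-$K$-invariant $\kappa$,
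\begin{equation}\label{herz}
\|f*\kappa\|_{L^2}\le\|f\|_{L^2}\int_Gdx\,|\kappa(x)|\,\varphi_0(x).
\end{equation}
The second is \cite[Theorem~1.2]{KeTa98}. Suppose that operators $S(t)$ are uniformly bounded on $L^2$ and satisfy $\|S(t)S(\tau)^*\|_{L^1\to L^\infty}\lesssim|t-\tau|^{-d/2}$. Then $F\mapsto\int_{\tau<t}d\tau\,S(t)S(\tau)^*F(\tau)$ is bounded from $L^{\tilde p'}_tL^{\tilde q'}_x$ to $L^p_tL^q_x$ whenever $(p,q)$ and $(\tilde p,\tilde q)$ are admissible and lie on the line $\frac2p+\frac dq=\frac d2$.

\begin{proof}[Proof of Corollary~\ref{disp}]
Let $\omega(t)$ be the time factor in \eqref{kernel}. The Haar density in the Cartan decomposition is $\mathrm{O}(e^{2\langle\rho,x^+\rangle})$, and $\langle\rho,x^+\rangle\asymp|x^+|$. Hence $\|s_t\|_{L^q}\lesssim\omega(t)$ for $2<q\le\infty$, and so
\begin{equation}\label{axes}
\|e^{it\Delta}\|_{L^1\to L^q}+\|e^{it\Delta}\|_{L^{q'}\to L^\infty}\lesssim\omega(t).
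\end{equation}
For $|t|<1$, we conclude by interpolating \eqref{axes} with $\|e^{it\Delta}\|_{L^2\to L^2}=1$. Next, let $2<q<\infty$ and let $f,h$ have norm $1$ in $L^{q'}$. H\"older's inequality, \eqref{herz}, \eqref{kernel} and \eqref{phi} give
\[
|\langle f*s_t,h\rangle|^{\frac q2}\le\big\langle|f|^{\frac{q'}2}*|s_t|^{\frac q2},|h|^{\frac{q'}2}\big\rangle
\le\int_Gdx\,|s_t(x)|^{\frac q2}\varphi_0(x)\lesssim\omega(t)^{\frac q2}.
\]
Thus $\|e^{it\Delta}\|_{L^{q'}\to L^q}\lesssim\omega(t)$. Interpolation with \eqref{axes} settles the case $|t|\ge1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{stri}]
Extending $F$ by zero, we may take $I=\mathbb{R}$. Suppose first that $q,\tilde q>2$. Let $QF(t)=\int_{\tau<t}d\tau\,e^{i(t-\tau)\Delta}F(\tau)$, and let $\chi_j$ be the indicator function of $[j,j+1)$. We claim that
\[
\|\chi_jQ\chi_k\|_{L^{\tilde p'}_tL^{\tilde q'}_x\to L^p_tL^q_x}\lesssim(1+|j-k|)^{-\frac D2}\qquad\forall\,j,k\in\mathbb{Z}.
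\]
For $|j-k|\ge2$ this follows from Corollary~\ref{disp}. For $|j-k|\le1$, Theorem~\ref{main} allows us to apply the Keel--Tao theorem to $e^{it\Delta}$ cut off to an interval of length $2$. H\"older's inequality in time then extends the bound from the line $\frac2p+\frac dq=\frac d2$ to all admissible pairs.

As $D\ge3$ and $\tilde p'\le2\le p$, Young's inequality on $\mathbb{Z}$ shows that $Q$ is bounded. So is its analogue with $\tau>t$, by time reversal. The sum of the two is $TT^*$, where $Tf(t)=e^{it\Delta}f$. Hence $T:L^2\to L^p_tL^q_x$ is bounded for every admissible pair, the pair $(\infty,2)$ being trivial. Duhamel's formula now gives the result when $q,\tilde q>2$. If $(p,q)=(\infty,2)$, the Duhamel term is controlled by the bound for $T^*$. If $(\tilde p,\tilde q)=(\infty,2)$, it is controlled by the bound for $T$ and Minkowski's inequality.
\end{proof}

\begin{thebibliography}{AMPVZ21}

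\bibitem[AMPVZ21]{AMPVZ} J.-Ph. Anker, S. Meda, V. Pierfelice, M. Vallarino and H.-W. Zhang, Schr\"odinger equation on non-compact symmetric spaces, arXiv:2104.00265.

\bibitem[AnPi09]{AnPi09} J.-Ph. Anker and V. Pierfelice, Nonlinear Schr\"odinger equation on real hyperbolic spaces, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 26 (2009), 1853--1869.

\bibitem[APV11]{APV11} J.-Ph. Anker, V. Pierfelice and M. Vallarino, Schr\"odinger equations on Damek--Ricci spaces, \emph{Comm. Partial Differential Equations} 36 (2011), 976--997.

\bibitem[AnZh20]{AnZh} J.-Ph. Anker and H.-W. Zhang, Wave equation on general noncompact symmetric spaces, arXiv:2010.08467.

\bibitem[Ban07]{Ban07} V. Banica, The nonlinear Schr\"odinger equation on hyperbolic space, \emph{Comm. Partial Differential Equations} 32 (2007), 1643--1677.

\bibitem[BaDu07]{BaDu07} V. Banica and T. Duyckaerts, Weighted Strichartz estimates for radial Schr\"odinger equation on noncompact manifolds, arXiv:0707.3370.

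\bibitem[CNR13]{CNR} E. Cordero, F. Nicola and L. Rodino, Propagation of the Gabor wave front set for Schr\"odinger equations with non-smooth potentials, arXiv:1309.0965.

\bibitem[Fuj79]{Fuj79} D. Fujiwara, A construction of the fundamental solution for the Schr\"odinger equation, \emph{J. Analyse Math.} 35 (1979), 41--96.

\bibitem[Fuj80]{Fuj80} D. Fujiwara, Remarks on convergence of the Feynman path integrals, \emph{Duke Math. J.} 47 (1980), 559--600.

\bibitem[GaVa88]{GaVa88} R. Gangolli and V. S. Varadarajan, \emph{Harmonic analysis of spherical functions on real reductive groups}, Springer, 1988.

\bibitem[Hel00]{Hel00} S. Helgason, \emph{Groups and geometric analysis}, Amer. Math. Soc., 2000.

\bibitem[Her70]{Her70} C. Herz, Sur le ph\'enom\`ene de Kunze--Stein, \emph{C. R. Acad. Sci. Paris S\'er. A} 271 (1970), 491--493.

\bibitem[IoSt09]{IoSt09} A. D. Ionescu and G. Staffilani, Semilinear Schr\"odinger flows on hyperbolic spaces: scattering in $H^1$, \emph{Math. Ann.} 345 (2009), 133--158.

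\bibitem[KeTa98]{KeTa98} M. Keel and T. Tao, Endpoint Strichartz estimates, \emph{Amer. J. Math.} 120 (1998), 955--980.

\bibitem[KoTa05]{KoTa05} H. Koch and D. Tataru, Dispersive estimates for principally normal pseudodifferential operators, \emph{Comm. Pure Appl. Math.} 58 (2005), 217--284.

\bibitem[Mah14]{Mah14} D. G. Maher, Wrapping Brownian motion and heat kernels II: symmetric spaces, \emph{J. Lie Theory} 24 (2014), 761--790.

\bibitem[Pie06]{Pie06} V. Pierfelice, Weighted Strichartz estimates for the radial perturbed Schr\"odinger equation on the hyperbolic space, \emph{Manuscripta Math.} 120 (2006), 377--389.

\bibitem[Tak24]{Tak24} S. Takizawa, Short time asymptotics of the fundamental solutions for Schr\"odinger equations with non-smooth potentials, arXiv:2403.07502.

\end{thebibliography}
\end{document}
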